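\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\g}{\mathfrak{g}}

\title{Multi-Poisson Isospectral Deformation Equations:\\ a Short Proof of the Complete Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The space of polynomials of degree $n$ with values in a simple Lie algebra and with a fixed leading coefficient carries $n+1$ Poisson tensors. Chiba's construction of Painlev\'e systems starts from the theorem that the isospectral deformation equations on this space are completely integrable whenever the spectral invariants are functionally independent. In this paper, a short self-contained proof of this theorem is given. It consists of one splitting of a Laurent polynomial and one estimate for the kernel of a block triangular matrix. Poisson pencils, $r$-matrices and Kostant's regularity criterion are not needed.
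\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 37J35; 17B80; 34M55.

\section{Introduction}\label{section1}

A Hamiltonian vector field on a Poisson manifold of dimension $D$ and maximal rank $2N$ is said to be completely integrable in the Liouville sense if its Hamiltonian belongs to a family of $D-N$ functionally independent functions in involution \cite[Chapter~4]{AMV}. Many such vector fields arise as isospectral deformation equations
\begin{gather}
\frac{dX_\lambda}{dt}=[X_\lambda,A_\lambda],\qquad X_\lambda=X_0\lambda^n+X_1\lambda^{n-1}+\dots+X_n,\label{Lax}
\end{gather}
where the $X_l$ belong to a simple Lie algebra $\g$ and $X_0$ is constant. The phase space $\g^0_n$ has Poisson tensors $P_1,\dots,P_{n+1}$ \cite{MM}, and the Hamiltonians $\psi_{i,j}$ are the coefficients of the invariant polynomials of $X_\lambda$. See \cite{PV,RS,Yak} for related multi-Hamiltonian structures.

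In Chiba \cite{Chi}, Painlev\'e systems are obtained from (\ref{Lax}) by turning a parameter of a symplectic leaf into the time. The general theorem behind this method is \cite[Theorem~2.4]{Chi}: if the $\psi_{i,j}$ are functionally independent, then the vector field $P_{k+1}d\psi_{i,k+j}$ does not depend on $k$ and is completely integrable. The proof there determines Casimir functions of each $P_{k+1}$ and of each pencil $\lambda P_{k+1}-P_k$, derives recursion relations from them, and deduces the involutivity with the aid of auxiliary Hamiltonians depending on $\lambda$. The dimension of a leaf is then read off from the number of Casimir functions.

The involutivity also follows from the $r$-matrix formalism \cite{AMV,RS}. In either approach, the rank requires a further argument, because a list of Casimir functions bounds it only from above, and the rank of $P_{k+1}$ does depend on $X_0$ when $k\geq1$. The standard tools are Kostant's criterion \cite{Kos}, which shows that the hypothesis forces $X_0$ to be regular, and the description of the regular elements of truncated current algebras \cite{RT}; compare \cite[Section~2]{Yak}.

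The purpose of the present paper is to prove the theorem, for all $\g$, $n$, $k$ and under the same hypothesis, without these intermediate results (Theorem~\ref{main}). Let $W$ be the span of the differentials $d\psi_{i,j}$ at a generic point and $W^\circ$ its annihilator. The theorem amounts to the equality
\begin{gather}
P_{k+1}W=W^\circ.\label{key}
\end{gather}
A direct calculation shows that the left hand side is contained in the right hand side and is the same for all $k$ (Proposition~\ref{prop}). Hence it is enough to compare the dimensions for $k=0$. This is immediate, since $P_1$ is block triangular and does not contain $X_0$. The rank of every $P_{k+1}$ is then a consequence of (\ref{key}).

Two ideas are borrowed. The splitting of a gradient into positive and nonpositive powers of the spectral parameter is the classical device of the Adler--Kostant--Symes method \cite{AvM,AMV,RS}. The observation that all members of a pencil map the span of the commuting differentials onto the same space is due to Bolsinov \cite{Bol}; see \cite[Appendix~A]{PY}. There, the ranks of all members are assumed to be known and the completeness is deduced from them. The simplification here comes from using the observation in the other direction, so that only the easiest rank has to be estimated. No result of these papers is used in the proof.

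The notation is fixed in Section~\ref{section2} and the proof occupies Section~\ref{section3}, where \cite[Theorem~2.5]{Chi} is also recovered. The case $\g=\mathfrak{sl}_2$, $n=2$ is written out in Section~\ref{section4}.

\section{Settings}\label{section2}

\subsection{Invariant polynomials on $\g^0_n$}

Let $\g$ be a simple Lie algebra over $\mathbb{C}$ of dimension $d$ and rank $h$, with a nondegenerate invariant symmetric form $\langle\,\cdot\,,\,\cdot\,\rangle$. Gradients are taken with respect to this form. Let $\varphi_1,\dots,\varphi_h$ be homogeneous generators of the invariant polynomials, with $\deg\varphi_i=m_i+1$. Only the following textbook facts about $\g$ will be used.
\begin{enumerate}\itemsep=0pt
\item[(a)] $[x,\nabla\varphi_i(x)]=0$ for any $x\in\g$. This restates the invariance $\langle\nabla\varphi_i(x),[y,x]\rangle=0$.
\item[(b)] The regular elements, that is, those with $\dim\ker\operatorname{ad}x=h$, form a nonempty Zariski open subset of $\g$.
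\item[(c)] $m_1+\dots+m_h=(d-h)/2$, the number of positive roots \cite[Section~3.9]{Hum}.
\end{enumerate}

Fix $n\geq1$ and $X_0\in\g$. It is convenient to put $z=1/\lambda$ and to work with $X=\lambda^{-n}X_\lambda$. Thus the phase space is
\begin{gather*}
\g^0_n=\{X=X_0+X_1z+\dots+X_nz^n \mid X_1,\dots,X_n\in\g\},
\end{gather*}
and a tangent vector is a polynomial $Y_1z+\dots+Y_nz^n$ with $Y_r\in\g$. We set $X_l=0$ for $l<0$ and for $l>n$. The differential of a function $F$ is identified with the column $(\nabla_1F,\dots,\nabla_nF)$, where $\nabla_sF\in\g$ is the gradient with respect to $X_s$.

Define polynomial functions $\psi_{i,j}$ on $\g^0_n$ by
\begin{gather*}
\varphi_i(X)=\sum_{j\in\mathbb{Z}}\psi_{i,j}z^j.
\end{gather*}
Since $\varphi_i$ is homogeneous, $\psi_{i,j}$ is the coefficient of $\lambda^{(m_i+1)n-j}$ in $\varphi_i(X_\lambda)$, in agreement with \cite{Chi}. It is constant unless $1\leq j\leq(m_i+1)n$. Put
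\begin{gather*}
\Psi=\{\psi_{i,j}\mid 1\leq i\leq h,\ 1\leq j\leq(m_i+1)n\},\qquad N=\tfrac12n(d-h).
\end{gather*}
By (c), we have
\begin{gather}
\sum_{i=1}^hm_in=N,\qquad \#\Psi=N+nh,\qquad\dim\g^0_n=2N+nh.\label{count}
\end{gather}
The family $\Psi$ is called functionally independent if its differentials are linearly independent at some point, and hence on a nonempty Zariski open set.

\subsection{Multi-Poisson structure on $\g^0_n$}

Put $A_l=\operatorname{ad}X_l$. For $k=0,\dots,n$, the tensor $P_{k+1}\colon T^*\g^0_n\to T\g^0_n$ of \cite{Chi,MM} is the $n\times n$ block matrix with the entries
\begin{gather}
(P_{k+1})_{rs}=\begin{cases}
\phantom{-}A_{r+s-k-1},& 1\leq r,s\leq k,\\
-A_{r+s-k-1},& k<r,s\leq n,\\
\phantom{-}0,&\text{otherwise}.
\end{cases}\label{P}
\end{gather}
In particular,
\begin{gather}
P_1=-\begin{pmatrix}
A_1&\cdots&A_{n-1}&A_n\\
A_2&\cdots&A_n&0\\
\vdots&&&\vdots\\
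A_n&0&\cdots&0
\end{pmatrix}.\label{P1}
\end{gather}
The bracket $\{F,G\}_{k+1}=dF(P_{k+1}dG)$ is skew-symmetric because each $A_l$ is.

That it is a Poisson bracket belongs to the setting of the theorem, but it is quickly checked. Put $\ell_r(a)=\langle a,X_r\rangle$ for $a\in\g$. By (\ref{P}), the assignments $a\tau^p\mapsto-\ell_{k+1-p}(a)$ on the first summand and $a\tau^p\mapsto\ell_{k+1+p}(a)$ on the second summand of the Lie algebra
\begin{gather*}
\big(\tau\g[\tau]/\tau^{k+2}\g[\tau]\big)\oplus\big(\g[\tau]/\tau^{n-k}\g[\tau]\big)
\end{gather*}
carry the Lie bracket to $\{\,\cdot\,,\,\cdot\,\}_{k+1}$. Hence the Jacobi identity holds for the coordinate functions, and so for all functions.

\section{Isospectral deformation equations}\label{section3}

\subsection{Lax form}

For $1\leq i\leq h$ and $j\in\mathbb{Z}$, consider the Laurent polynomial
\begin{gather*}
B=z^{1-j}\nabla\varphi_i(X)=\sum_pB_pz^p=B^++B^-,
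\end{gather*}
where $B^+$ collects the terms with $p\geq1$ and $B^-$ those with $p\leq0$. Since $[X,B]=0$ by (a), we can define
\begin{gather}
V_{i,j}:=[X,B^+]=-[X,B^-].\label{V}
\end{gather}
The first expression contains only powers $z^r$ with $r\geq1$, and the second only those with $r\leq n$. Therefore $V_{i,j}$ is a vector field on $\g^0_n$. Its differential equation is (\ref{Lax}) with $A_\lambda=-B^-$.

\begin{Proposition}\label{prop}\quad
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $P_{k+1}d\psi_{i,k+j}=V_{i,j}$ for any $k=0,\dots,n$.
\item[$(ii)$] Every $\psi_{i',j'}$ is a first integral of $V_{i,j}$.
\item[$(iii)$] $V_{i,j}=0$ unless $1\leq j\leq m_in$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) The derivative of $\varphi_i(X)$ in the direction $Yz^s$ is $\langle B,Y\rangle z^{j-1+s}$. Taking the coefficient of $z^{k+j}$ gives $\nabla_s\psi_{i,k+j}=B_{k+1-s}$. With $p=k+1-s$, the $r$-th component of $P_{k+1}d\psi_{i,k+j}$ is therefore
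\begin{gather*}
\sum_{p=1}^{k}[X_{r-p},B_p]\quad\text{if }r\leq k,\qquad\quad-\sum_{p=k+1-n}^{0}[X_{r-p},B_p]\quad\text{if }r>k.
\end{gather*}
The first sum may be extended to all $p\geq1$, since the added terms have $r-p<0$. The second may be extended to all $p\leq0$, since the added terms have $r-p>n$. They are thus the coefficients of $z^r$ in the two expressions (\ref{V}) for $V_{i,j}$.

(ii) The derivative of $\varphi_{i'}(X)$ along $V_{i,j}$ is $\langle\nabla\varphi_{i'}(X),[X,B^+]\rangle$, which vanishes by the invariance of $\varphi_{i'}$.

(iii) The polynomial $\nabla\varphi_i(X)$ has degree at most $m_in$ in $z$. Hence $B^-=0$ for $j\leq0$, and $B^+=0$ for $j>m_in$.
\end{proof}

\subsection{Complete integrability}

\begin{Theorem}\label{main}
Suppose that $X_0$ is such that $\Psi$ is functionally independent. Then, for any $i$, $j$ and any $k=0,\dots,n$, the vector field $P_{k+1}d\psi_{i,k+j}=V_{i,j}$ is completely integrable in the Liouville sense with respect to $P_{k+1}$.

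More precisely, $\Psi$ is in involution for $P_{k+1}$, and there is a dense Zariski open set $U\subset\g^0_n$, independent of $k$, on which $P_{k+1}$ has rank $2N=n(d-h)$ and the $N$ commuting vector fields $V_{i,j}$, $1\leq i\leq h$, $1\leq j\leq m_in$, are linearly independent.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop}(i) and (ii), $\Psi$ is in involution for each $P_{k+1}$, so that the $V_{i,j}$ commute. Let $U$ be the set where the differentials of $\Psi$ are linearly independent and $X_n$ is regular. It is Zariski open and dense by the hypothesis and (b).

Fix a point of $U$. Let $W$ be the span of the $d\psi_{i,j}$ and $L$ the span of the $V_{i,j}$ at this point. By (\ref{count}), $\dim W=N+nh$ and the annihilator $W^\circ$ has dimension $N$. Proposition~\ref{prop}(i) and (ii) give
\begin{gather*}
L=P_{k+1}W\subset W^\circ\qquad\text{for every }k.
\end{gather*}
Take $k=0$. When $P_1\xi=0$ is solved from the last row of (\ref{P1}) upwards, each of $\xi_1,\dots,\xi_n$ is determined by the preceding ones up to $\ker A_n$. Hence $\dim\ker P_1\leq nh$, and $\dim L\geq\dim W-nh=N$. This proves $L=W^\circ$, and therefore (\ref{key}) holds for every $k$. By Proposition~\ref{prop}(iii), the $N$ vectors in the statement span $L$, so they are linearly independent.

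If $P_{k+1}\xi=0$, then $\xi$ annihilates $P_{k+1}W=W^\circ$ by the skew-symmetry, that is, $\xi\in W$. Thus $\ker P_{k+1}$ is the kernel of the surjection $P_{k+1}\colon W\to W^\circ$, and it has dimension $nh$. The rank of $P_{k+1}$ is $2N$ on the dense set $U$, so this is its maximal rank. Since $\#\Psi=\dim\g^0_n-N$, the proof is complete.
\end{proof}

In terms of leaves, the result reads as follows. By Proposition~\ref{prop}(i) and (iii), the $nh$ members $\psi_{i,j}$ of $\Psi$ with $j\leq k$ or $j>m_in+k$ are Casimir functions of $P_{k+1}$. By the theorem, their differentials span $\ker P_{k+1}$ on $U$. Each symplectic leaf meeting $U$ has dimension $2N$, and the other $N$ members of $\Psi$ restrict to independent functions in involution on it.

\begin{Remark}
The condition on $X_n$ does not remove any point from $U$. Indeed, $\psi_{i,(m_i+1)n}=\varphi_i(X_n)$, and $x$ is regular if and only if $\nabla\varphi_1(x),\dots,\nabla\varphi_h(x)$ are linearly independent \cite{Kos}. Hence the conclusion holds wherever the differentials of $\Psi$ are independent. This fact was not used above.
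\end{Remark}

The statement needed for the symplectic reduction in \cite[Theorem~2.5]{Chi} follows at once.

\begin{Corollary}
Under the hypothesis of Theorem~{\rm\ref{main}}, the vector fields $P_kd\psi_{i,k}=V_{i,1}$, $i=1,\dots,h$, are linear and span an integrable $h$-dimensional distribution on $U$.
\end{Corollary}

\begin{proof}
They commute and are independent on $U$ by Theorem~\ref{main}. For $j=1$, the matrix $B^-=\nabla\varphi_i(X_0)$ is constant, and the equation for $V_{i,1}$ is $dX_r/dt=[\nabla\varphi_i(X_0),X_r]$.
\end{proof}

\section{4-dimensional integrable systems: $\g=\mathfrak{sl}_2$, $n=2$}\label{section4}

This case leads to the first, second and fourth Painlev\'e equations in \cite{Chi}. Here $h=m_1=1$ and $N=2$, and the index $i$ is dropped. Take $\langle x,y\rangle=\operatorname{Tr}(xy)$ and $\varphi(x)=\frac12\langle x,x\rangle$, so that $\nabla\varphi(X)=X$. Then
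\begin{gather*}
d\psi_1=(X_0,0),\qquad d\psi_2=(X_1,X_0),\qquad d\psi_3=(X_2,X_1),\qquad d\psi_4=(0,X_2).
\end{gather*}
They are linearly independent when $X_0$, $X_1$, $X_2$ form a basis of $\g$. Hence the hypothesis holds for any $X_0\neq0$. The tensors are
\begin{gather*}
P_1=-\begin{pmatrix}A_1&A_2\\A_2&0\end{pmatrix},\qquad
P_2=\begin{pmatrix}A_0&0\\0&-A_2\end{pmatrix},\qquad
P_3=\begin{pmatrix}0&A_0\\A_0&A_1\end{pmatrix},
\end{gather*}
and Proposition~\ref{prop}(i) becomes
\begin{gather*}
P_1d\psi_1=P_2d\psi_2=P_3d\psi_3=[X_0,X_1]z+[X_0,X_2]z^2,\\
P_1d\psi_2=P_2d\psi_3=P_3d\psi_4=[X_0,X_2]z+[X_1,X_2]z^2.
\end{gather*}
For $X_0\neq0$, these two vector fields are integrable on the generic $4$-dimensional leaves of all three tensors. For $X_0=0$, the tensor $P_1$ still has generic rank $4$, while $P_2$ and $P_3$ have generic rank $2$. Thus the hypothesis cannot be dropped from the rank statement of Theorem~\ref{main}.

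\end{document}
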